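# Sharp large-time asymptotics for the 3D Navier–Stokes equations with arbitrary Lei–Lin data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benameur proved that a global strong solution in the Lei–Lin space $\mathcal X^{-1}$ tends to zero. We remove the regularity hypothesis and replace the conclusion by a two-term asymptotic expansion with an explicit rate, valid for every datum. The rate is an autocorrelation integral of $|\hat u_0|$. It is sharp, and it is not controlled by the decay of the heat flow in $\mathcal X^{-1}$. We also prove a counterpart in $VMO^{-1}$.

## 1. Introduction

We normalize the viscosity to $1$. Velocity fields on $\mathbb R^3$ are real and divergence free. We write $f(x)=\int e^{ix\cdot\xi}\hat f(\xi)\,d\xi$, so that $\widehat{fg}=\hat f*\hat g$. For $\hat f\in L^1_{loc}$ let
$$\|f\|_{\mathcal X^\sigma}=\int|\xi|^\sigma|\hat f(\xi)|\,d\xi .$$
With $\mathbb P$ the Leray projector and $\operatorname{div}(f\otimes g)_i=\partial_j(f_ig_j)$, put
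$$U(t)=e^{t\Delta}u_0,\qquad \mathcal DF(t)=-\int_0^te^{(t-s)\Delta}\mathbb P\operatorname{div}F(s)\,ds,\qquad B(f,g)=\mathcal D(f\otimes g).$$
The Navier–Stokes equations read
$$u=U+B(u,u).\tag{1}$$
Time norms are over $(0,\infty)$ unless indicated, and "loc" in time refers to $[0,\infty)$.

### 1.1 Known results

Lei and Lin [LL] proved global existence for small data in $\mathcal X^{-1}$, and Zhang and Liu [ZL] recently enlarged the admissible radius. Zhang and Yin [ZY] constructed local solutions in $C_t\mathcal X^{-1}\cap L^1_t\mathcal X^1\subset L^2_t\mathcal X^0$ for all data. The best large-time results I know are the following.

* **Decay without a rate.** Benameur [Be] proved that if this solution is global, then $\|u(t)\|_{\mathcal X^{-1}}\to0$. He used the method of Gallagher, Iftimie and Planchon [GIP]. A Gevrey version is in [BJ]. Auscher, Dubois and Tchamitchian [ADT] proved decay of global solutions with data in $VMO^{-1}$.
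* **Finite energy.** For global strong solutions in $\mathcal X^{-1}\cap L^2$, Benameur and Bennaceur [BB] proved $\|u(t)\|_{\mathcal X^\sigma}=o(t^{-(\sigma+3/2)/2})$ for $\sigma>-3/2$.
* **Small data with a pointwise bound.** If $u_0$ is small in $\mathcal X^{-1}$ and $|\hat u_0|\le C|\xi|^{-\beta}$ with $|\beta|\le1$, Bae, Jung and Shin [BJS] obtained $\|u(t)\|_{\mathcal X^\sigma}=O(t^{-(\sigma+3-\beta)/2})$ for $\sigma\ge-1$.
* **Profiles.** Fukuda and Nakasato [FN] obtained a two-term expansion of Carpio–Fujigaki–Miyakawa type [Car, FM] for small Fourier–Herz data. They assume that $\hat u_0$ is bounded and has a prescribed behaviour at the origin.

Each of these rates needs a hypothesis beyond $u_0\in\mathcal X^{-1}$. Ours does not.

### 1.2 Solutions

Let $Y=L^2(0,\infty;\mathcal X^0)$, and let $\mathcal E$ be the space with norm
$$\|f\|_{\mathcal E}^2=\|e^{s\Delta}f\|_Y^2=\iint\frac{|\hat f(\xi)||\hat f(\eta)|}{|\xi|^2+|\eta|^2}\,d\xi\,d\eta\le\|f\|_{\mathcal X^{-1}}^2 .$$
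This is the endpoint Fourier–Herz space of [CW, IT]. A *strong solution* is a solution of (1) in $L^2_{loc}\mathcal X^0$ with datum in $\mathcal E$. The global solutions considered in [Be] are strong solutions.

We define weak solutions by Calderón's splitting [Cal]. Write $b(f,g,h)=\int(f\cdot\nabla g)\cdot h$.

**Definition.** A *weak solution* is a solution of (1) of the form $u=w+v$, where $w\in Y$ is a strong solution, $v\in C_{weak}([0,\infty);L^2)\cap L^2_{loc}H^1$, and
$$\|v(t)\|_2^2+2\int_s^t\|\nabla v\|_2^2\le\|v(s)\|_2^2+2\int_s^tb(v,v,w)\tag{2}$$
for $s=0$ and almost every $s>0$, and all $t\ge s$.

Taking $w=0$ gives Leray's solutions with the strong energy inequality. By Proposition 8, every $u_0\in\mathcal E+L^2$, in particular every $u_0\in\mathcal X^{-1}$, has a weak solution. Moreover, every strong solution is a weak solution.

### 1.3 New results

Define
$$Q(t)=\iint e^{-t|\xi-\eta|^2}\,\frac{|\hat u_0(\xi)|\,|\hat u_0(\eta)|}{|\xi|^2+|\eta|^2}\,d\xi\,d\eta .$$
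We show in Section 2 that for $0\ne u_0\in\mathcal E+L^2$, as $t\to\infty$,
$$Q(t)\downarrow0,\qquad t^{3/2}Q(t)\uparrow\frac{\pi^{3/2}}2\int\frac{|\hat u_0|^2}{|\xi|^2}\,d\xi\in(0,\infty].\tag{3}$$
For $\kappa\ge0$ let $[f]_{t,\kappa}=\|e^{\kappa\sqrt t|D|}f\|_{\mathcal X^{-1}}$. Note that
$$\|f\|_{\mathcal X^\sigma}\le C_\sigma t^{-(\sigma+1)/2}[f]_{t,1}\qquad(\sigma\ge-1).\tag{4}$$
Constants in asymptotic statements may depend on the solution and on $\kappa$ and $\sigma$.

**Theorem 1.** *Let $0\neq u_0\in\mathcal X^{-1}$, or more generally $0\ne u_0\in\mathcal E+L^2$. Let $u$ be any weak solution with datum $u_0$, and let $\kappa\ge0$. The following hold as $t\to\infty$.*

*(a) $[u(t)-U(t)]_{t,\kappa}=O(Q(t))$.*

*(b) If $u_0\notin\dot H^{-1}$, then*
$$[u(t)-U(t)-B(U,U)(t)]_{t,\kappa}=o(Q(t)).$$

*(c) If $u_0\in\dot H^{-1}$, then $Q(t)\asymp t^{-3/2}$ and $u\in L^2_tL^2_x$. With $G_t$ the heat kernel and $M=\int_0^\infty\!\int u\otimes u\,dx\,ds$,*
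$$[u(t)-U(t)+\mathbb P\operatorname{div}(MG_t)]_{t,\kappa}=o(t^{-3/2}).$$

*(d) For $\sigma<-1$, $\ \|u(t)-U(t)\|_{\mathcal X^\sigma}\le C\int_t^\infty r^{-(\sigma+1)/2}Q(r)\,\frac{dr}r$.*

In (b), both terms of the expansion are explicit functions of $u_0$. They are unaffected by any singularities or loss of uniqueness at finite times.

**Corollary 2.** *Let $u$ be a weak solution.*

1. *If $u_0\in\mathcal X^{-1}+L^2$, then $\|u(t)\|_{\mathcal X^{-1}}=\|U(t)\|_{\mathcal X^{-1}}+O(Q(t))\to0$.*
2. *If $u_0\in L^2$, then $\|u(t)-U(t)\|_{\mathcal X^\sigma}=o(t^{-(\sigma+2)/2})$ for all $\sigma>-2$.*
3. *If $u_0\in\mathcal X^{-1}$ and $|\hat u_0|\le C|\xi|^{-\beta}$ with $-1\le\beta<2$, then $\|u(t)\|_{\mathcal X^\sigma}=O(t^{-(\sigma+3-\beta)/2})$ for all $\sigma\ge-1$.*

Part 1 contains Benameur's theorem. Part 2 shows that the rate of [BB] is that of the heat flow, and that the nonlinear part gains a factor $t^{-1/4}$. Part 3 gives the large-time rate of [BJS] without smallness and for a larger range of $\beta$. Theorem 1(c) gives the three-dimensional nonlinear profile of [FN] in the $\mathcal X^\sigma$ norms, without smallness or pointwise assumptions.

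For finite-energy data, Wiegner's theorem [W] transfers algebraic decay from the heat flow to the solution, up to a threshold. In the scaling of $\mathcal X^{-1}$ that threshold is $t^{-3/2}$. The next theorem shows that this principle fails in $\mathcal X^{-1}$. It also shows that every rate allowed by (3) in case (b) occurs.

**Theorem 3.** *Let $\rho:[1,\infty)\to(0,\infty)$ be nonincreasing with limit $0$, and let $t^{3/2}\rho(t)$ be nondecreasing and unbounded. There is $u_0\in\mathcal X^{-1}$, with $\hat u_0$ supported in $1\le|\xi|\le3$, such that $Q\asymp\rho$ and the following holds. For every real $\lambda\neq0$, every weak solution with datum $\lambda u_0$ satisfies, for large $t$,*
$$\|u(t)\|_{\mathcal X^{-1}}\asymp\rho(t),\qquad\text{although}\qquad\|e^{t\Delta}u_0\|_{\mathcal X^{-1}}=O(e^{-t}).$$
*If $\rho(t)=t^{-\alpha}$ with $0<\alpha<3/2$, then also $\sqrt t\,\|u(t)\|_\infty\asymp t^{-\alpha}$.*

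The last result quantifies [ADT]. Define the Koch–Tataru norms [KT]
$$\|f\|_{C_t}^2=\sup_{x_0}\,t^{-3/2}\int_0^t\!\int_{|x-x_0|<\sqrt t}|f|^2,\qquad \|f\|_{K_T}=\sup_{0<t<T}\big(\sqrt t\|f(t)\|_\infty+\|f\|_{C_t}\big),$$
and write $K=K_\infty$. Then $\|u_0\|_{BMO^{-1}}\asymp\|U\|_K$. Let $VMO^{-1}$ be the closure of the Schwartz class in $BMO^{-1}$.

**Theorem 4.** *Let $0\ne u_0\in VMO^{-1}$. Let $u$ solve (1), with $u\in K_T$ for all finite $T$ and $\|u\|_{K_T}\to0$ as $T\to0$. Put $q(t)=\|U\|_{C_t}^2$. Then, as $t\to\infty$, we have $q(t)\to0$ and*
$$\sqrt t\,\|u(t)-U(t)\|_\infty=O(q(t)).$$
*If $u_0\notin\dot H^{-1}$, then $\sqrt t\,\|u(t)-U(t)-B(U,U)(t)\|_\infty=o(q(t))$.*

## 2. Correlation norms

The main tool is the family of norms
$$\|f\|_{A_t}^2=\iint e^{-t|\xi-\eta|^2}|\hat f(\xi)||\hat f(\eta)|\,d\xi\,d\eta,\qquad t\ge0 .$$
In $L^pA_t$, the parameter $t$ is fixed and the time variable runs over $(0,\infty)$. Thus $A_0=\mathcal X^0$ and $Q(t)=\|U\|_{L^2A_t}^2$.

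**Lemma 5.** *Each $\|\cdot\|_{A_t}$ is a norm. It is monotone in $|\hat f|$ and invariant under translations of $\hat f$. Moreover:*

*(i) $\|f\|_{A_t}$ is nonincreasing in $t$, and $t^{3/4}\|f\|_{A_t}\uparrow\pi^{3/4}\|\hat f\|_2\in[0,\infty]$.*

*(ii) $\|f\otimes g\|_{A_t}\le\|f\|_{\mathcal X^0}\|g\|_{A_t}$.*

*(iii) $\|e^{t\Delta}(f\otimes g)\|_{\mathcal X^0}\le\|f\|_{A_t}\|g\|_{A_t}$.*

*(iv) $\||D|e^{s\Delta}f\|_{L^2_sA_t}\le\|f\|_{A_t}$, and $\|\mathcal DF\|_{L^2A_t}\le\|F\|_{L^1A_t}$.*

*Proof.* For $t>0$ let $\gamma_t(\xi)=(2t/\pi)^{3/2}e^{-2t|\xi|^2}$, a probability density. Since $\gamma_t*\gamma_t=(t/\pi)^{3/2}e^{-t|\xi|^2}$,
$$\|f\|_{A_t}=(\pi/t)^{3/4}\,\big\|\gamma_t*|\hat f|\big\|_2 .$$
This gives the norm properties, and Young's inequality gives (ii).

For $s<t$, $\gamma_s$ is the convolution of $\gamma_t$ with a probability density. Hence $\|\gamma_t*|\hat f|\|_2$ is nondecreasing in $t$. Its limit is $\|\hat f\|_2$, by Young's inequality and Fatou's lemma. This proves (i).

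The left side of (iii) is at most
$$\iint e^{-t|\xi+\eta|^2}|\hat f(\xi)||\hat g(\eta)|\,d\xi\,d\eta=(\pi/t)^{3/2}\int(\gamma_t*|\hat f|)(\zeta)\,(\gamma_t*|\hat g|)(-\zeta)\,d\zeta ,$$
so (iii) follows from Cauchy–Schwarz. For $t=0$, (ii) and (iii) are immediate.

The first bound in (iv) follows from $\int_0^\infty|\xi||\eta|e^{-s(|\xi|^2+|\eta|^2)}ds\le\frac12$. The second then follows from Minkowski's inequality. ∎

In particular,
$$Q(t)^{1/2}\le\|f\|_{\mathcal E}+Ct^{-3/4}\|g\|_{\dot H^{-1}}\qquad\text{whenever }u_0=f+g.\tag{5}$$
Since $L^2\subset\mathcal X^{-1}+\dot H^{-1}$, $Q(t)$ is finite for $t>0$ and $u_0\in\mathcal E+L^2$. Dominated convergence and Lemma 5(i) give (3). We will often use two consequences of (3):
$$Q(t/2)\le2^{3/2}Q(t),\qquad Q(t)\ge Q(1)\,t^{-3/2}\quad(t\ge1).$$

## 3. Weak solutions

This section follows classical lines [Cal, GIP, Be]. The exponential weights go back to Foias and Temam [FT], and were used in $\mathcal X^{-1}$ by Bae [Ba].

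**Lemma 6.** *Let $c_\kappa=\sqrt2\,e^{\kappa^2/2}$ and $\|f\|_{Y_\kappa}=\|e^{\kappa\sqrt s|D|}f(s)\|_Y$. Then $\|e^{s\Delta}w_0\|_{Y_\kappa}\le c_\kappa\|w_0\|_{\mathcal E}$. If $8c_\kappa^2\|w_0\|_{\mathcal E}\le1$, there is a strong solution $w$ with datum $w_0$ and $\|w\|_{Y_\kappa}\le2c_\kappa\|w_0\|_{\mathcal E}$. Strong solutions are unique.*

*Proof.* For $0\le r\le s$,
$$\kappa\sqrt s|\xi|-(s-r)|\xi|^2\le\tfrac12\kappa^2-\tfrac12(s-r)|\xi|^2+\kappa\sqrt r\,(|\xi-\eta|+|\eta|).$$
Taking $r=0$ gives the linear bound. Minkowski's and Young's inequalities give $\|B(f,g)\|_{Y_\kappa}\le c_\kappa\|f\|_{Y_\kappa}\|g\|_{Y_\kappa}$. So the right side of (1) is a contraction on the ball of radius $2c_\kappa\|w_0\|_{\mathcal E}$.

Uniqueness follows from the bilinear bound, applied on consecutive intervals where both solutions have small $L^2\mathcal X^0$ norm. ∎

Suppose $u$ solves (1) and $m(\tau)=\|u\|_{L^2(\tau,\infty;\mathcal X^0)}$ is finite. Restarting (1) at $\tau$ and using Lemma 5(iv) gives
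$$\|u(\tau)\|_{\mathcal E}\le m(\tau)+m(\tau)^2 .\tag{6}$$

**Lemma 7.** *Let $a,w$ be strong solutions with $a(0)-w(0)\in L^2$. Then $v=a-w$ lies in $C_tL^2\cap L^2_{loc}H^1$, $\partial_tv\in L^2_{loc}H^{-1}$, and (2) holds with equality for all $s\le t$.*

*Proof.* The field $v$ solves the linear equation $v=e^{t\Delta}v(0)+\mathcal DF$, where $F=v\otimes a+w\otimes v$. On any interval starting at $0$,
$$\|\mathcal DF\|_{L^\infty L^2}\le\|F\|_{L^2L^2}\le\|v\|_{L^\infty L^2}\big(\|a\|_{L^2\mathcal X^0}+\|w\|_{L^2\mathcal X^0}\big).$$
If the last factor is at most $1/2$, the equation defines a contraction both in $L^2\mathcal X^0$ and in $L^2\mathcal X^0\cap C_tL^2$. The two fixed points coincide. Iterating on consecutive intervals gives $v\in C_tL^2$ and $F\in L^2_{loc}L^2$. The rest follows from the energy identity for the heat equation and $b(a,v,v)=0$. ∎

**Proposition 8.** *(i) Every $u_0\in\mathcal E+L^2$ has a weak solution.*

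*(ii) Every strong solution is a weak solution.*

*(iii) Every weak solution lies in $L^2(T,\infty;\mathcal X^0)$ for some $T\geq1$.*

*Proof.* For $f\in\mathcal E$, the truncations $\hat f\,1_{\{|\xi|\le k,\ |\hat f|\le k\}}$ define $L^2$ fields that converge to $f$ in $\mathcal E$. So we can write $u_0=w_0+v_0$ with $v_0\in L^2$ and $\|w_0\|_{\mathcal E}\le1/16$. Lemma 6 gives a strong solution $w\in Y$ with datum $w_0$. Lemma 7 now proves (ii).

*Proof of (i).* Let $J_n$ be standard even mollifiers. Solve
$$v_n=e^{t\Delta}v_0+\mathcal DF_n,\qquad F_n=v_n\otimes(J_nv_n+w)+w\otimes v_n$$
by contraction in $C_tL^2$. The solution satisfies (2) with equality. By Gronwall's lemma it is global, and
$$\|v_n(t)\|_2^2+\int_0^t\|\nabla v_n\|_2^2\le\|v_0\|_2^2\exp\|w\|_Y^2.\tag{7}$$

Fix $S>0$. We have $\|F_n\|_2\le\|v_n\|_4^2+2\|w\|_\infty\|v_n\|_2$. Hence $F_n$ and the pressure $R_iR_j(F_n)_{ij}$ are bounded in $L^{4/3}(0,S;L^2)$. By the Aubin–Lions lemma, a subsequence converges to some $v$ weakly in $L^2H^1$, in $C_tL^2_{weak}$, and strongly in $L^2_tL^2_{loc}$.

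Let $\chi_R=\chi(\cdot/R)$, where $0\le\chi\le1$ is smooth, vanishes for $|x|<1$ and equals $1$ for $|x|>2$. Testing the equation with $\chi_Rv_n$ gives, for $R\ge1$,
$$\frac d{dt}\int\chi_R|v_n|^2\le\|w\|_\infty^2\int\chi_R|v_n|^2+\frac CR\|v_n\|_2\big(\|v_n\|_2+\|v_n\|_4^2+\|w\|_\infty\|v_n\|_2\big).$$
So $\sup_n\sup_{t\le S}\int\chi_R|v_n|^2\to0$ as $R\to\infty$. Along a diagonal subsequence, therefore, $v_n(t)\to v(t)$ in $L^2$ for almost every $t$. By dominated convergence, $w\otimes v_n\to w\otimes v$ in $L^2_{loc}L^2$. We can now pass to the limit in the equation and, by lower semicontinuity, in (2).

*Proof of (iii).* Let $u=w+v$ be any weak solution. By (2), $v$ satisfies (7). Splitting frequencies and using Cauchy–Schwarz gives $\|v\|_{\mathcal X^{-1}}^2\le C\|v\|_2\|\nabla v\|_2$. Hence $v\in L^4(0,\infty;\mathcal X^{-1})$. Also $\|w(t)\|_{\mathcal E}\to0$ by (6). So there is $T\geq1$ such that $\|u(T)\|_{\mathcal E}\le1/16$ and (2) holds with $s=T$.

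Let $\tilde u\in L^2(T,\infty;\mathcal X^0)$ be the strong solution starting from $u(T)$. Put $\tilde v=\tilde u-w$ and $h=v-\tilde v$. Lemma 7 applies to $\tilde v$. Testing the equations for $v$ and $\tilde v$ against each other gives
$$\frac d{dt}\langle v,\tilde v\rangle+2\langle\nabla v,\nabla\tilde v\rangle=-b(h,h,\tilde v)+b(v,\tilde v,w)+b(\tilde v,v,w).$$
To justify this, differentiate $\langle J_nv,J_n\tilde v\rangle$ and let $n\to\infty$. Locally in time, $v\cdot\nabla v\in L^2L^1$ and all other terms in the equations lie in $L^2H^{-1}$. The limit exists because $J_n^2\tilde v\to\tilde v$ in $L^2(H^1\cap\mathcal X^0)$ and $J_n^2v\to v$ in $L^2H^1$.

Combining this identity with (2) for $v$ and for $\tilde v$ yields
$$\|h(t)\|_2^2+2\int_T^t\|\nabla h\|_2^2\le2\int_T^tb(h,h,\tilde u)\le\int_T^t\big(\|\nabla h\|_2^2+\|\tilde u\|_\infty^2\|h\|_2^2\big).$$
Gronwall's lemma gives $h=0$, so $u=\tilde u$ for $t\ge T$. ∎

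## 4. Proof of Theorem 1 and Corollary 2

Put $d=u-U=B(u,u)$, and take $T$ from Proposition 8.

**Step 1: the whole trajectory in $A_t$.** For each $\varepsilon>0$ we can write
$$u=y+z,\qquad\|y\|_Y\le\varepsilon,\qquad z\in L^2(0,\infty;L^2\cap L^4).$$
Indeed, start from $y=w1_{s<T}+u1_{s\ge T}\in Y$ and $z=v1_{s<T}$. Then move the part of $\hat y$ on $\{s\le k,\ |\xi|\le k,\ |\hat y|\le k\}$ into $z$, with $k$ large.

By Lemma 5(i), $\|u\|_{L^2A_t}<\infty$ for $t>0$. Moreover $u\otimes u=y\otimes u+z\otimes u$, and $z\otimes u=z\otimes y+z\otimes z$ lies in $L^1L^2$. Parts (i), (ii) and (iv) of Lemma 5 give
$$\|d\|_{L^2A_t}\le\varepsilon\|u\|_{L^2A_t}+C_\varepsilon t^{-3/4}.\tag{8}$$
Taking $\varepsilon=1/2$ and absorbing, we get
$$\|u\|_{L^2A_t}\le2Q(t)^{1/2}+Ct^{-3/4}\le CQ(t)^{1/2}\qquad(t\ge1).\tag{9}$$
If $u_0\notin\dot H^{-1}$, then $t^{-3/4}=o(Q^{1/2})$ by (3). Since $\varepsilon$ in (8) is arbitrary,
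$$\|d\|_{L^2A_t}=o(Q(t)^{1/2})\qquad\text{if }u_0\notin\dot H^{-1}.\tag{10}$$

**Step 2: the tail in $\mathcal X^0$.** Let $m(t)=\|u\|_{L^2(t,\infty;\mathcal X^0)}$, which tends to $0$. For $t\ge2T$, split the forcing $u\otimes u$ in (1) at time $t/2$.

For $r<t/2$ and $s>t$ we have $e^{-(s-r)|\xi|^2}\le e^{-(s-t)|\xi|^2}e^{-t|\xi|^2/2}$. By Lemma 5(iv), the early forcing contributes at most $\int_0^{t/2}\|e^{t\Delta/2}(u\otimes u)(r)\|_{\mathcal X^0}dr$ to $m(t)$. The late forcing contributes at most $m(t/2)^2$. By Lemma 5(iii),
$$m(t)\le\|U(t)\|_{\mathcal E}+\|u\|_{L^2A_{t/2}}^2+m(t/2)^2.\tag{11}$$
Since $|\xi|^2+|\eta|^2\ge\frac12|\xi-\eta|^2$,
$$\|U(t)\|_{\mathcal E}^2\le Q(t/2).\tag{12}$$
By (9), (11) and (12), the ratio $R=m/Q^{1/2}$ satisfies
$$R(t)\le C+2^{3/4}m(t/2)R(t/2)\le C+\tfrac12R(t/2)$$
for large $t$. As $R$ is locally bounded on $[T,\infty)$, it is bounded. Thus
$$m(t)\le CQ(t)^{1/2}.\tag{13}$$

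**Step 3: a bilinear estimate at time $t$.** Set
$$\ell_t(f)=\|e^{\kappa\sqrt t|D|}f\|_{L^2(t/2,t;\mathcal X^0)},\qquad N_t(f)=\|f\|_{L^2A_t}+\ell_t(f).$$
We have
$$[B(f,g)(t)]_{t,\kappa}\le\int_0^t\!\!\int e^{\kappa\sqrt t|\xi|-(t-s)|\xi|^2}\,\big(|\hat f(s)|*|\hat g(s)|\big)(\xi)\,d\xi\,ds.$$
The part $s>t/2$ is at most $\ell_t(f)\ell_t(g)$. For $s<t/2$ the exponential is at most $e^{\kappa^2}e^{-t|\xi|^2/4}$, and parts (iii) and (i) of Lemma 5 apply. Hence
$$[B(f,g)(t)]_{t,\kappa}\le8e^{\kappa^2}N_t(f)N_t(g).\tag{14}$$

For large $t$, (6) allows us to apply Lemma 6 from time $t/4$ with parameter $2\kappa$. Since $2\sqrt{s-t/4}\ge\sqrt t$ for $s\ge t/2$,
$$\ell_t(u)\le Cm(t/4),\qquad\ell_t(U)\le C\|U(t/4)\|_{\mathcal E}.\tag{15}$$
Together with (9), (12) and (13), this gives $N_t(u)+N_t(U)\le CQ(t)^{1/2}$. Now (14) proves **(a)**.

**Step 4: proof of (b).** Apply (a) with parameter $2\kappa+1$. For $t/2\le s\le t$,
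$$\|e^{\kappa\sqrt t|D|}d(s)\|_{\mathcal X^0}\le s^{-1/2}[d(s)]_{s,2\kappa+1}\le Ct^{-1/2}Q(t).$$
So $\ell_t(d)\le CQ(t)$, and (10) gives $N_t(d)=o(Q(t)^{1/2})$. Since
$$u-U-B(U,U)=B(d,u)+B(U,d),$$
(b) follows from (14).

**Step 5: proof of (c).** Here $Q\asymp t^{-3/2}$. Multiply (9) by $t^{3/4}$ and let $t\to\infty$. Lemma 5(i) and monotone convergence give $u\in L^2L^2$. So $F=u\otimes u\in L^1L^1$.

By Cauchy–Schwarz,
$$\|U(t)\|_{\mathcal E}\le\|U(t)\|_{\mathcal X^{-1}}\le Ct^{-3/4}\|e^{t\Delta/2}u_0\|_{\dot H^{-1}}=o(t^{-3/4}).$$
Then (9), (11) and (13) give $m(t)=o(t^{-3/4})$. By (15), the times $s>t/2$ contribute $o(t^{-3/2})$ to $[B(u,u)(t)]_{t,\kappa}$.

After the substitution $\xi=\zeta/\sqrt t$, the remaining error in (c) is at most
$$t^{-3/2}\int_0^\infty\!\!\int e^{\kappa|\zeta|}\Big|1_{s<t/2}\,e^{-(1-s/t)|\zeta|^2}\hat F(s,\zeta/\sqrt t)-e^{-|\zeta|^2}\hat F(s,0)\Big|\,d\zeta\,ds .$$
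The integrand tends to $0$ almost everywhere and is dominated by $Ce^{\kappa|\zeta|-|\zeta|^2/2}\|F(s)\|_1$. This proves (c).

**Step 6: proof of (d).** For $\sigma<-1$,
$$\|d(t)\|_{\mathcal X^\sigma}=c_\sigma\int_0^\infty r^{-(\sigma+1)/2}\|e^{r\Delta}d(t)\|_{\mathcal X^{-1}}\frac{dr}r .$$
For $r\ge t$, Lemma 5(iii) and (9) give $\|e^{r\Delta}d(t)\|_{\mathcal X^{-1}}\le\|u\|_{L^2A_r}^2\le CQ(r)$. By (a), the range $r<t$ contributes at most
$$Ct^{-(\sigma+1)/2}Q(t)\le C\int_t^{2t}r^{-(\sigma+1)/2}Q(r)\,\frac{dr}r .\qquad∎$$

**Proof of Corollary 2.** If $u_0=0$, then $u=0$ by the uniqueness argument in Proposition 8(iii), started at time $0$. So assume $u_0\neq0$. Part 1 follows from (a), (3) and dominated convergence.

For parts 2 and 3, use (5), with $f$ the part of $u_0$ at frequencies $|\xi|\le t^{-1/2}$.

If $u_0\in L^2$, this gives $Q^{1/2}\le Ct^{-1/4}\|u_0\|_2$. Since $Q^{1/2}$ is subadditive in $u_0$ and $L^2\cap\dot H^{-1}$ is dense in $L^2$, we get $Q=o(t^{-1/2})$. Now apply (a), (4) and (d).

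In part 3, $|\hat u_0|^2|\xi|^{-2}\le C|\hat u_0||\xi|^{-1}$ for $|\xi|\ge1$. Hence
$$Q(t)\le Ct^{-(2-\beta)}+Ct^{-3/2}\Big(1+\int_{t^{-1/2}}^1r^{-2\beta}dr\Big)\le Ct^{-(2-\beta)/2}.$$
Direct integration gives the same bound for $[U(t)]_{t,1}$. Conclude by (a) and (4). ∎

## 5. Proof of Theorem 3

The mechanism is the transfer from opposite high frequencies to low frequencies, as in the norm inflation of Bourgain and Pavlović [BP]. Let $\delta\in(0,\frac12)$ be a small absolute constant, fixed in Step 3.

**Step 1: a profile with prescribed correlation.** We construct a radial function $0\le\varphi\in L^1$, supported in $|\xi|\le\delta$, such that
$$p(t):=\|\check\varphi\|_{A_t}^2=\int e^{-t|\zeta|^2}(\varphi*\varphi)(\zeta)\,d\zeta\asymp\rho(t)\qquad(t\ge1).\tag{16}$$
We use the standard discretization of quasi-concave functions from interpolation theory.

For $\tau\geq1$, let $\varphi_\tau$ be the uniform probability density on $|\xi|\le\delta\tau^{-1/2}$. Then
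$$e^{-2\delta^2}\min\{1,(\tau/t)^{3/4}\}\le\|\check\varphi_\tau\|_{A_t}\le C_\delta\min\{1,(\tau/t)^{3/4}\}.$$
The lower bound is clear at $t=\tau$, and everything else follows from Lemma 5(i).

Put $\theta=\rho^{1/2}$ and $\Theta=t^{3/4}\theta$. The two monotonicity assumptions make these functions continuous. Let $t_0=1$, and let $t_{j+1}$ be the least $t>t_j$ such that both
$$\theta(t)\le\tfrac12\theta(t_j)\qquad\text{and}\qquad\Theta(t)\ge2\Theta(t_j).$$
Then $t_j\to\infty$, and one of these inequalities is an equality at $t_{j+1}$. Set $\varphi=\sum_j\theta(t_j)\varphi_{t_j}\in L^1$.

For $t_j\le t<t_{j+1}$,
$$\|\check\varphi\|_{A_t}\le C_\delta\Big(t^{-3/4}\sum_{i\le j}\Theta(t_i)+\sum_{i>j}\theta(t_i)\Big)\le4C_\delta\theta(t).$$
For the lower bound, keep a single term. If $\Theta(t_{j+1})=2\Theta(t_j)$, keep the term $j$ and use $t^{-3/4}\Theta(t_j)\ge\theta(t)/2$. Otherwise keep the term $j+1$ and use $\theta(t_{j+1})=\theta(t_j)/2\ge\theta(t)/2$. This proves (16).

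**Step 2: the datum.** With $\mathbb P(\xi)$ the symbol of $\mathbb P$, put
$$a(\xi)=\varphi(\xi-2e_1)+\varphi(\xi+2e_1),\qquad\hat u_0(\xi)=a(\xi)\,\mathbb P(\xi)e_2=a(\xi)\big(e_2+O(\delta)\big).$$
Then $u_0$ is real, divergence free and in $\mathcal X^{-1}$, with spectrum in $1\le|\xi|\le3$. By translation invariance of the $A_t$ norm, $Q\asymp p\asymp\rho$. By (3), $u_0\notin\dot H^{-1}$.

**Step 3: the quadratic term.** For $j=0,1$ let
$$L_jf=\int i\zeta_2|\zeta|^{2j-2}\hat f_2(\zeta)\,d\zeta .$$
Then $|L_0f|\le\|f\|_{\mathcal X^{-1}}$ and $L_1f=\partial_2f_2(0)$. Write $\zeta=\xi+\eta$ and $\omega=\zeta/|\zeta|$. We have
$$\widehat{B(U,U)}(t,\zeta)=-i\int k_t(\xi,\eta)\,\big(\hat u_0(\eta)\cdot\zeta\big)\,\mathbb P(\zeta)\hat u_0(\xi)\,d\xi,\qquad k_t=\int_0^te^{-(t-s)|\zeta|^2-s(|\xi|^2+|\eta|^2)}ds .$$
Therefore
$$L_jB(U,U)(t)=\iint k_t\,|\zeta|^{2j}\big(\omega_2^2(1-\omega_2^2)+O(\delta)\big)a(\xi)a(\eta)\,d\xi\,d\eta .$$

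The support of $a$ lies in two balls. If $\xi$ and $\eta$ lie in the same ball, then $k_t\le te^{-2t}$. If they lie in opposite balls, then $-2\xi\cdot\eta=8+O(\delta)$, so
$$k_t=\frac{e^{-t|\zeta|^2}-e^{-t(|\xi|^2+|\eta|^2)}}{-2\xi\cdot\eta}=\big(\tfrac18+O(\delta)\big)e^{-t|\zeta|^2}+O(e^{-t}).$$
The function $\varphi*\varphi$ is radial and nonnegative, and the spherical mean of $\omega_2^2(1-\omega_2^2)$ is $2/15$. Hence
$$L_jB(U,U)(t)=\big(\tfrac1{30}+O(\delta)\big)(-1)^jp^{(j)}(t)+O(e^{-t}).\tag{17}$$
The constant in $O(\delta)$ is absolute. Fix $\delta$ so that the coefficient is at least $1/60$.

**Step 4: conclusion.** Let $u$ be a weak solution with datum $\lambda u_0$. The heat flow decays exponentially, while $\rho\ge ct^{-3/2}$. So Theorem 1 gives
$$[u(t)]_{t,1}=O(\rho(t)),\qquad[u(t)-\lambda^2B(U,U)(t)]_{t,1}=o(\rho(t)).$$
With (17) for $j=0$, this proves $\|u(t)\|_{\mathcal X^{-1}}\asymp\rho(t)$.

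Now let $\rho=t^{-\alpha}$. The function $p$ is convex and decreasing. So, for a large fixed $\Lambda$,
$$-p'(t)\ge\frac{p(t)-p(\Lambda t)}{\Lambda t}\ge ct^{-1-\alpha}.$$
Then (17) for $j=1$ and (4) give $\|\nabla u(t)\|_\infty\ge ct^{-1-\alpha}$. By (4) we also have $\|u\|_\infty\le Ct^{-1/2-\alpha}$ and $\|\nabla^2u\|_\infty\le Ct^{-3/2-\alpha}$. Landau's inequality $\|\nabla u\|_\infty^2\le C\|u\|_\infty\|\nabla^2u\|_\infty$ gives the matching lower bound for $\|u\|_\infty$. ∎

## 6. Proof of Theorem 4

We use the following standard facts; see [KT].

* $B$ is bounded from $K_T\times K_T$ to $K_T$, uniformly in $T\le\infty$. So a small datum $w_0$ has a global solution with $\|w\|_K\le C\|w_0\|_{BMO^{-1}}$.
* $L^3$ embeds in $BMO^{-1}$, and $\mathbb P$ is bounded on $BMO^{-1}$.
* The kernel of $e^{t\Delta}\mathbb P\operatorname{div}$ is bounded by $C(\sqrt t+|x|)^{-4}$.

By definition, $t^{3/2}q(t)$ increases to $\|U\|_{L^2L^2}^2\in(0,\infty]$. This limit is finite exactly when $u_0\in\dot H^{-1}$. Schwartz functions lie in $\dot H^{-1}$, so $q(t)\to0$ by density. We follow Section 4, with $C_t$ in place of $L^2A_t$.

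**Step 1: two estimates.** Put $\mu_t(f)=\sup_{t/2\le s\le t}\sqrt s\|f(s)\|_\infty$. First,
$$\sqrt t\,\|B(f,g)(t)\|_\infty\le C\|f\|_{C_t}\|g\|_{C_t}+C\mu_t(f)\mu_t(g).\tag{18}$$
For $s<t/2$, use the kernel bound and cover $\mathbb R^3$ by a lattice of balls of radius $\sqrt t$. For $s>t/2$, use that the kernel has $L^1$ norm at most $C(t-s)^{-1/2}$.

Second, the argument of Koch and Tataru gives the refined bound
$$\|B(y,y)\|_{C_t}\le C\|y\|_K\|y\|_{C_t}.\tag{19}$$
To prove it, fix $x_0$ and let $F=(y\otimes y)1_{\{s<t,\ |x-x_0|<2\sqrt t\}}$. On the cylinder $\{s<t,\ |x-x_0|<\sqrt t\}$, the kernel bound gives $|\mathcal D(y\otimes y-F)|\le Ct^{-1/2}\|y\|_{C_t}^2$. This part satisfies (19).

For the other part, Plancherel's theorem gives
$$\|\mathcal DF\|_{L^2L^2}^2\le\Big\|\int_0^s|D|e^{(s-r)\Delta}F(r)\,dr\Big\|_{L^2_sL^2}^2=\int_0^\infty\Big\langle F(s),\int_0^se^{(s-r)\Delta}F(r)\,dr\Big\rangle ds .$$
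Here one first cuts $F$ off near $s=0$, and removes the cutoff at the end by Fatou's lemma. We have the pointwise bound
$$\int_0^se^{(s-r)\Delta}|y(r)|^2dr\le C\|y\|_K^2,$$
using the $C_s$ norm for $r<s/2$ and the supremum norm for $r>s/2$. Since $\|F\|_{L^1L^1}\le Ct^{3/2}\|y\|_{C_t}^2$, (19) follows.

**Step 2: a decomposition.** We claim that for each small $\varepsilon>0$,
$$u=y+z,\qquad\|y\|_K\le C\varepsilon,\qquad z\in L^2L^2,\qquad u\otimes u-y\otimes y\in L^1L^2,\tag{20}$$
where $C$ is absolute and $z$ vanishes for large times. The argument follows [GIP, ADT].

Write $u_0=w_0+v_0$, with $v_0\in L^2\cap L^\infty$ and $w_0$ so small that its solution satisfies $\|w\|_K\le\varepsilon$. Then $v=u-w$ solves
$$v=e^{t\Delta}v_0+B(v,u)+B(w,v).$$
For small $\tau$, this defines a contraction both in $K_\tau$ and in $K_\tau\cap L^\infty(0,\tau;L^2)$. For the $L^2$ bound, use $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$. At later times $u$ and $w$ are bounded on compact time intervals. So the same argument applies on short consecutive intervals, with $L^\infty_{t,x}$ in place of $K_\tau$. Thus $v\in L^\infty_{loc}L^2$.

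For $t\ge1$, the energy identity gives
$$\frac d{dt}\|v\|_2^2+\|\nabla v\|_2^2\le\varepsilon^2t^{-1}\|v\|_2^2 .$$
Hence $\int_1^t\|v\|_3^4\le C\int_1^t\|v\|_2^2\|\nabla v\|_2^2=O(t^{2\varepsilon^2})=o(t)$. So $\|v(t_1)\|_3\le\varepsilon$ for some $t_1\geq1$.

Forward time shifts are uniformly bounded on $K$. Restarting the equation for $w$ at $t_1$ therefore gives $\|w(t_1)\|_{BMO^{-1}}\le C\varepsilon$. Thus $\|u(t_1)\|_{BMO^{-1}}\le C\varepsilon$. The small solution with this datum equals $u(t_1+\cdot)$. Indeed, both are small in $K_\tau$ for small $\tau$, and bounded solutions of (1) are unique. So $\|u(t_1+\cdot)\|_K\le C\varepsilon$.

Take $y=w1_{t\le2t_1}+u1_{t>2t_1}$ and $z=v1_{t\le2t_1}$. Then $\|y\|_K\le C\varepsilon$. The tensor $u\otimes u-y\otimes y=z\otimes u+w\otimes z$ has $L^2$ norm $O(t^{-1/2})$ and vanishes for $t>2t_1$. This proves (20). As $\varepsilon$ is arbitrary, it also shows that $\mu_t(u)\to0$.

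**Step 3: conclusion.** Let $d=u-U$. From (19), (20) and the bound $\|\mathcal DF\|_{L^2L^2}\le\|F\|_{L^1L^2}$ we get
$$\|d\|_{C_t}\le C\varepsilon\|u\|_{C_t}+C_\varepsilon t^{-3/4}.$$
As in (9) and (10), $\|u\|_{C_t}\le Cq(t)^{1/2}$ for large $t$, and $\|d\|_{C_t}=o(q(t)^{1/2})$ if $u_0\notin\dot H^{-1}$.

By Jensen's inequality,
$$|U(t)|^2\le\frac2t\int_0^{t/2}e^{(t-s)\Delta}|U(s)|^2ds\le \frac{Cq(t)}t .$$
Let $R(t)=\sqrt t\|u(t)\|_\infty/q(t)^{1/2}$. We have $q(s)\le2^{3/2}q(t)$ for $t/2\le s\le t$, and $\mu_t(u)\to0$. So (18) gives
$$R(t)\le C+\tfrac12\sup_{[t/2,t]}R$$
for large $t$. Hence $R$ is bounded for large $t$, and $\mu_t(u)+\mu_t(U)\le Cq(t)^{1/2}$.

Now (18) yields $\sqrt t\|d(t)\|_\infty\le Cq(t)$, which is the first claim. It implies $\mu_t(d)=o(q(t)^{1/2})$. Applying (18) to $B(d,u)+B(U,d)$ gives the second claim. ∎

**Remark.** Lemma 5(iii) gives $q\le CQ$. So the solutions of Theorem 3 with $\rho=t^{-\alpha}$ and $\lambda$ small attain the bound $O(q)$ in Theorem 4. Sharpness in Theorems 1 and 4 is meant in this sense. No lower bound is claimed for each individual datum, since the nonlinearity may have cancellations.
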